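\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\R\mathrm P}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\To}{\mathring T}
\newcommand{\e}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\incl}{\hookrightarrow}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\p}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\title{Configuration Spaces of Rings and Hopf Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

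\begin{document}

\begin{abstract}
Consider the links in $\R^3$ isotopic to a split union of $m$ Hopf links and $n$ unknots. We show that those made of Euclidean circles carry the homotopy type of the whole space, for every $n$, if and only if $m\le 3$. The case $m=0$ is a theorem of Brendle and Hatcher. With four Hopf links and enough further circles, a link that splits smoothly can be locked as a link of circles, and the group of motions through circles does not inject into the smooth motion group. For all $m$ and $n$ we also find an explicit open set of circle configurations that does have the homotopy type of the space of smooth links.
\end{abstract}

\maketitle

\section{Introduction}

A {\it ring\/} is a Euclidean circle in $\R^3$, and a link is {\it round\/} if all its components are rings. A link is {\it H-trivial of type\/} $(m,n)$ if it is isotopic to a split union of $m$ Hopf links and $n$ unknots, which we call its {\it pieces}. Let $\LL_{m,n}$ be the space of smooth unparametrized H-trivial links of type $(m,n)$, and let $\RR_{m,n}$ be the subspace of round ones, a manifold of dimension $6(2m+n)$.

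Brendle and Hatcher [BH] proved that $\RR_{0,n}\incl\LL_{0,n}$ is a homotopy equivalence. Boyd and Bregman [BB2] proved the same for a single Hopf link, the case $(m,n)=(1,0)$. To our knowledge these are the only cases previously settled. On the level of fundamental groups, $\pi_1\LL_{m,n}$ is known in general from [BB1] and [BB2], and Damiani and Kamada [DK] found presentations of its round counterpart for the types $(1,0)$ and $(1,1)$. Our first result allows up to three Hopf links and any number of unknots.

\begin{main}\label{three}
If $m\le3$, the inclusion $\RR_{m,n}\incl\LL_{m,n}$ is a homotopy equivalence for every $n$.
\end{main}

The number three is best possible. Call the component of $\RR_{m,n}$ containing the links whose pieces lie in disjoint round balls the {\it principal component}. Its fundamental group is the {\it ring group\/} $R_{m,n}$ of [DK].

\begin{main}\label{four}
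There is an integer $N$ such that the following hold whenever $m\ge4$ and $m+n\ge N$.
\begin{enumerate}
\item[(a)] The space $\RR_{m,n}$ is not connected.
\item[(b)] The kernel of $R_{m,n}\to\pi_1\LL_{m,n}$ maps onto $\Z$.
\end{enumerate}
\end{main}

Part (a) says that there are round links which can be pulled apart smoothly but not while staying round. Part (b) says that discarding these does not restore the homotopy equivalence. The two theorems decide the question for all but finitely many pairs $(m,n)$. We do not decide the pairs with $m\ge4$ and $m+n<N$, and since $N$ comes from a compactness argument we give no value for it.

\p{Tame links.} There is nevertheless a round model for $\LL_{m,n}$ in every case. Call a link in $\RR_{m,n}$ {\it tame\/} if its pieces can be listed so that the flat disks spanned by the rings of each piece miss all the earlier pieces. Tame links form an open set $\TT_{m,n}\subset\RR_{m,n}$.

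\begin{main}\label{tame}
The inclusion $\TT_{m,n}\incl\LL_{m,n}$ is a homotopy equivalence for all $m$ and $n$.
\end{main}

In particular $\RR_{m,n}\incl\LL_{m,n}$ always has a section up to homotopy.

\p{One piece at a time.} The proof in [BH] simplifies all the rings of a configuration together. In Section~\ref{free} we show that it is enough to deform a family so that, at each parameter value, some one piece has spanning disks missing the others. The reason is that $\LL_{m,n}$ is a homotopy colimit of spaces of links in which certain pieces are enclosed in balls. We deduce this from the contractibility of a poset of separating spheres. That idea is taken from [BH] and [BB1]; see [BBS] for related decompositions of moduli spaces of reducible $3$-manifolds.

\p{Triangles and tetrahedra.} A ring in $S^3$ bounds a flat disk in $B^4$, and two rings are linked exactly when these disks cross. Freedman and Skora [FS] separated unlinked rings by, in effect, shrinking the ball. Walsh [W] treated pairwise linked rings by expanding it. When some rings are linked, the ball can shrink only as long as it contains the crossing points. Three crossing points lie in a plane, where disjoint chords cannot be entangled, and this gives Theorem~\ref{three} in Section~\ref{shrink}. Four crossing points can span a tetrahedron, which the disks meet in skew lines. In Section~\ref{rigid} we show that a dense enough system of skew lines is almost rigid, and in Section~\ref{locks} we use such a system to hold the four crossing points in place. The rigidity statement is a local relative of Chow's theorem on incidence-preserving maps [C]. Trading incidences for strict inequalities is familiar from the work of Mn\"ev [M].

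\section{Free Pieces.}\label{free}

From now on the components of links are labelled, with the linked pairs prescribed. This replaces $\LL_{m,n}$ by a connected finite covering space and its subspaces by their preimages. We keep the same notation. All these spaces have CW homotopy type, so it suffices to produce weak homotopy equivalences, which we just call equivalences.

We use three known facts.
\begin{enumerate}
\item The inclusion $O(3)\incl\Diff(D^3)$ is an equivalence [H]. Hence the space of ordered tuples of disjoint smooth balls in a $3$-manifold is equivalent to the space of ordered tuples of distinct points.
\item The inclusion $\RR_{m,n}\incl\LL_{m,n}$ is an equivalence when $m+n=1$, by [H, Appendix] and [BB2, Theorem B]. By rescaling, the same holds in an open round ball.
\item Let $\alpha\mapsto V_\alpha$ be an order-reversing map from a poset to the open sets of a space $V$. If for each $v\in V$ the subposet $\{\alpha: v\in V_\alpha\}$ is contractible, then $\hocolim_\alpha V_\alpha\to V$ is an equivalence [L, Theorem A.3.1].
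\end{enumerate}

\begin{lem}\label{sphere}
The inclusion $\RR_{m,n}\incl\LL_{m,n}$ is an equivalence if and only if the corresponding inclusion for links in $S^3$ is.
\end{lem}

\begin{proof}
Using the group structure of $S^3$, the space of pairs consisting of a link in $S^3$ and a point of its complement is $S^3\times\LL_{m,n}$. Forgetting the point is a surjective fibration, and the preimage of the round links is $S^3\times\RR_{m,n}$. So the two inclusions have equivalent homotopy fibers.
\end{proof}

\p{Plates and shadows.} The {\it plate\/} $P_C$ of a ring $C\subset S^3=\bdy B^4$ is its convex hull. The plates of two disjoint rings are disjoint if the rings are unlinked. Otherwise they meet in one interior point, the {\it crossing}.

We treat two settings together. In the {\it Euclidean\/} setting, links lie in $\R^3=S^3-\{o\}$, and the point $o$ is called the {\it root}. In the {\it spherical\/} setting, links lie in $S^3$, the root is the first Hopf piece, and for a round link $o$ denotes the crossing of the root. Let $I$ index the pieces other than the root.

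For a ring $C$ in one of these pieces, its {\it shadow\/} is
$$\{o+\lambda(x-o): x\in P_C,\ \lambda\ge1\}\cap B^4 .$$
The hyperplane through $o$ and $C$ meets $B^4$ in a $3$-ball, and the shadow is the part of this $3$-ball on the far side of $P_C$. It meets $S^3$ in a round disk $\Delta_C$ bounded by $C$. In the Euclidean setting $\Delta_C$ is the flat disk. In the spherical setting, after a M\"obius transformation taking $o$ to the center, it is a convex disk in a great $2$-sphere. (M\"obius transformations act projectively on $B^4$.) We note four properties.

\begin{enumerate}
\item[(a)] The root and its plates miss all shadows, since the plates of the root lie in planes through $o$.
\item[(b)] If $C'$ is unlinked from $C$, then $P_{C'}$ meets the shadow of $C$ exactly when $C'$ meets $\Delta_C$. Indeed, a nonempty intersection of $P_{C'}$ with the $3$-ball above is connected, misses $P_C$, and reaches $S^3$.
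\item[(c)] If $\Delta_C$ meets $\Delta_{C'}$, then one of the two rings meets the disk of the other. To see this, start at a common point and follow a line or great circle lying in both planes or great spheres.
\item[(d)] If $x\in\Delta_C$, the hyperbolic translations along the chord from $o$ toward $x$ shrink $\Delta_C$ within itself to $x$, through the disks of the image rings. We call this {\it contracting\/} toward $x$. In the Euclidean setting it is ordinary rescaling about $x$.
\end{enumerate}

A piece in $I$ is {\it free\/} if its disks miss all the other pieces. By (c), different free pieces have disjoint disks.

Let $Y=Y(I)$ be the space of smooth H-trivial links with the given pieces. Let $X=X(I)$ be either the subspace of all round links or, in the Euclidean setting, the subspace of tame links. In both cases, deleting pieces other than the root and adding free pieces preserve the class. Let $U\subset X$ be the open set of links having a free piece. A piece is {\it detached\/} if a round sphere separates it from all the others.

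\begin{prop}\label{induct}
Suppose $I\ne\emptyset$ and $X(I')\incl Y(I')$ is an equivalence for each proper subset $I'\subset I$. Then $U\incl Y$ is an equivalence. Moreover there is an equivalence $J\to U$ whose image consists of links with a detached piece.
\end{prop}

\begin{proof}
For nonempty $S\subset I$ let $Y_S$ be the space of links $L\in Y$ together with disjoint smooth balls $B_i$, $i\in S$, where $B_i$ contains the $i$th piece in its interior and misses the other pieces and the root. Let $X_S\subset Y_S$ be the subspace where $L\in X$ and the balls are round. Let $U_S\subset X$ be the set where all pieces in $S$ are free. A round ball missing the root is cut off from $o$ by a hyperplane, so it contains the disks of any rings inside it. Thus forgetting the balls gives $X_S\to U_S$. Taking homotopy colimits over the nonempty sets $S$, with $J=\hocolim X_S$, we have a commutative diagram
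$$
\begin{array}{ccccc}
\hocolim U_S&\longleftarrow&J&\longrightarrow&\hocolim Y_S\\
\downarrow&&&&\downarrow\\
U&&\longrightarrow&&Y
\end{array}
$$
The left vertical map is an equivalence by (3). We show that the right vertical map and the two upper maps are equivalences as well.

\step{Step 1: Separating systems.} Fix $L\in Y$. The {\it inside\/} of a sphere missing $L$ and the root is the side not containing the root. A {\it separating system\/} is a finite set $\Sigma$ of disjoint such spheres, each with a piece inside, such that any two pieces, and each piece in $I$ and the root, are separated by one of the spheres. Fix also balls $B_i$, $i\in S$, as above, allowing $S=\emptyset$. We claim that the systems missing these balls form a contractible poset under inclusion.

Such systems exist: split off the pieces not in $S$, isotope the spheres off the balls, and add a sphere parallel to each $\bdy B_i$. Given a finite subposet $K$, choose a system $\Sigma_0$ transverse to every sphere that occurs in $K$. We contract $K$ by induction on the total number of circles in which these spheres meet $\Sigma_0$. If there are none, the inclusions $\Sigma\subset\Sigma\cup\Sigma_0\supset\Sigma_0$ give a contraction.

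Otherwise choose a disk $D\subset\Sigma_0$ that is minimal among the disks bounded by these circles, with $\bdy D$ on the sphere $Q$. By minimality the interior of $D$ misses $Q$, and $D$ misses every sphere occurring in $K$ that is disjoint from $Q$. Surgery along $D$ in a thin neighborhood of $Q\cup D$ gives spheres $Q',Q''$ disjoint from $Q$ and from all those spheres. Each piece is nonsplit, so it lies on one side of each sphere. Pieces separated by $Q$, from each other or from the root, are separated by $Q'$ or $Q''$. Discard either new sphere if it has no piece inside. In each system of $K$ containing $Q$, first adjoin the new spheres and then delete $Q$. This gives order-preserving maps that homotope $K$ into a finite subposet with fewer circles of intersection, proving the claim.

\step{Step 2: Smooth balls.} By isotopy extension $\hocolim Y_S\to Y$ is a fiber bundle. Its fiber over $L$ is $\hocolim F_S$, where $F_S$ is the space of choices of the balls $B_i$, $i\in S$. Let $F_S(\Sigma)\subset F_S$ be the open set where the balls miss the separating system $\Sigma$. By Step 1 and (3),
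$$\hocolim_S F_S\simeq\hocolim_\Sigma\,\hocolim_S F_S(\Sigma).$$
Different pieces lie in different complementary regions of $\Sigma$, so $F_S(\Sigma)=\prod_{i\in S}F_i(\Sigma)$. The inner homotopy colimit is therefore the join of the spaces $F_i(\Sigma)$, $i\in I$.

An innermost sphere of $\Sigma$ has just one piece $L_i$ inside, and then $F_i(\Sigma)$ is the space of balls surrounding $L_i$ in a copy of $\R^3$. This space is weakly contractible. To see this, consider the space of pairs consisting of a ball in $\R^3$ and a link in its interior isotopic to $L_i$. It fibers over the space of balls, which is weakly contractible by (1), with fiber the space of such links in one open ball. So its other fibration, over the space of such links in $\R^3$, is an equivalence, and $F_i(\Sigma)$ is a fiber of this.

Thus each join is weakly contractible. The poset of all $\Sigma$ is contractible by Step 1, so $\hocolim Y_S\to Y$ is an equivalence.

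\step{Step 3: Round balls.} Forget the pieces inside the balls, obtaining fibrations $X_S\to X'_S$ and $Y_S\to Y'_S$. The inclusion of their fibers is an equivalence by (2). Let $Y''_S\to Y(I-S)$ be the bundle whose fiber is the space of $S$-tuples of distinct points in the link complement, and let $X''_S$ be its restriction to $X(I-S)$. By hypothesis $X''_S\incl Y''_S$ is an equivalence. Replacing points by small round balls gives compatible maps $X''_S\to X'_S$ and $Y''_S\to Y'_S$. The first is an equivalence by adjusting radii, and the second by (1). Hence $X_S\incl Y_S$ is an equivalence.

\step{Step 4: Contracting free pieces.} Take a family $D^k\to U_S$ with a lift to $X_S$ over $\bdy D^k$. For $i\in S$ let $x_i\in S^3$ be the far end of the ray from $o$ through the crossing of the $i$th piece, or through the center of its plate if it is a single ring. Then $x_i$ lies in each disk of that piece. The points $x_i$ are distinct and miss the pieces not in $S$, and over $\bdy D^k$ they are interior to the given balls. By shrinking these balls across a collar of $\bdy D^k$ we extend them to disjoint round balls about the $x_i$ over all of $D^k$, missing the root and the pieces not in $S$. Now contract each piece in $S$ toward its point $x_i$ until it lies inside its ball. The family stays in $U_S$, and over $\bdy D^k$ it stays in $X_S$. Thus $X_S\to U_S$ is an equivalence.
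\end{proof}

\begin{proof}[Proof of Theorem~\ref{tame}]
The last piece of a tame link is free, so $U=X$. Apply Proposition~\ref{induct} inductively, starting from the empty link.
\end{proof}

\section{Shrinking the Ball.}\label{shrink}

Here we work in the spherical setting. Let $\PP_{m,n}$ be the space of all round links in $S^3$ with $2m+n$ components in which $m$ prescribed disjoint pairs, and no other pairs, are linked. We do not assume that these links are H-trivial. We still call the linked pairs and the remaining rings pieces, and define shadows and free pieces as before.

\begin{prop}\label{deform}
Suppose $1\le m\le3$ and $m+n\ge2$. Every family $D^k\to\PP_{m,n}$ can be deformed so that each of its links has a free piece. Pieces that are free at the start remain free throughout.
\end{prop}

\begin{proof}
After deforming by hyperbolic translations we may assume that $o=0$ for every parameter value $t\in D^k$.

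\step{Step 1: A family of ellipsoids.} Let $p,q$ be the two crossings other than $o$, using $0$ in place of any that are missing. Let $A$ be the $4\times2$ matrix with columns $p,q$, and put
$$M=A^TA+\begin{pmatrix}1-|p|^2&0\\0&1-|q|^2\end{pmatrix},\qquad E=\{A\alpha:\alpha^TM\alpha\le1\}.$$
The matrix $M-A^TA$ is positive definite and the diagonal entries of $M$ are $1$. So $E$ lies in the interior of $B^4$ and contains $0,p,q$. It is a point, a segment, or a filled ellipse, and in the last case $p$ and $q$ lie on its boundary curve.

With $G=AM^{-1}A^T$ we have $E=G^{1/2}B^4$, so the eigenvalues of $G$ lie in $[0,1)$. For $0\le s\le1$ let $G_s=(1-s)\mathrm{Id}+sG$ and $E_s=G_s^{1/2}B^4$. These sets vary continuously with $(t,s)$ and go from $E_0=B^4$ to $E_1=E$. Each lies in the interior of the earlier ones.

For each $(t,s)$ form a directed graph on the rings not in the root. There is an arrow $C\to C'$ when $C$ and $C'$ are in different pieces and $P_{C'}$ meets the shadow of $C$ within $E_s$. The absence of an arrow is an open condition on $(t,s)$, and it persists as $s$ increases. Call $(t,s)$ {\it good\/} if the graph has no directed cycle, or if some piece has no outgoing arrows.

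\step{Step 2: The planar limit.} Suppose all plates meet $E$. We show that the graph for $s=1$ has no directed cycle. The plane of a ring not in the root misses $0$, so its plate meets $E$ either in a point or, when $E$ is an ellipse, possibly in a chord. Two of these chords never meet in the interior of the ellipse, because $p$ and $q$ are on its boundary. Within $E$, the shadow of a point is a radial segment. The shadow of a chord is the cap it cuts off on the side away from $0$.

Along an arrow between two points the distance from $0$ increases, so any cycle contains a chord. Choose a chord $c$ of the cycle whose cap has least area, and follow the cycle to the next chord $c'$. The intervening points and their shadows lie in the cap of $c$ but off $c$ itself. So $c'$ also contains a point of this cap off $c$. Since $c'$ does not cross $c$, it cuts off a strictly smaller cap, a contradiction.

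\step{Step 3: Shrinking.} For each $t$ there is an $s<1$ such that $(t,s)$ is good and all plates meet the interior of $E_s$. If all plates meet $E$, this holds for $s$ near $1$ by Step 2. Otherwise there is a first time $s_0<1$ when some plate meets $E_{s_0}$ in just one boundary point. This plate contains no crossing, so its ring is a whole piece. Its shadow within $E_{s_0}$ is that one point, so it has no outgoing arrows. We then take $s$ slightly less than $s_0$.

For each $t$ these values of $s$ form an interval, and the set of all such $(t,s)$ is open. A partition of unity gives a continuous choice $s(t)$. Apply $G_s^{-1/2}$ to the planes of the rings and intersect with $S^3$, for $0\le s\le s(t)$. This is a deformation in $\PP_{m,n}$, since the crossings stay in the interior of $E_s$. Linear maps respect shadows, so by property (b) of Section~\ref{free}, an arrow $C\to C'$ means that $C'$ meets $\Delta_C$ in the deformed link. By (a), a piece with no outgoing arrows is free.

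\step{Step 4: From rings to pieces.} We can now cover $D^k$ by finitely many compact sets $K$, over each of which either one fixed piece is free, or there is a fixed ordering of the rings in which all arrows point forward. Consider a set $K$ of the second kind, and let $C$ be its last ring. If $C$ is a whole piece, or forms a piece with the ring just before it, that piece is free.

Otherwise $C$ has an earlier partner $C^*$, which crosses $\Delta_C$ at a single point $x$. Contract $C$ alone toward $x$, damping this off in a neighborhood of $K$ over which $C$ has no outgoing arrows. This creates no new arrows: if there was no arrow $C'\to C$ from a ring of another piece, then $\Delta_{C'}$ misses all of $\Delta_C$ by (c). So the conditions over the other compact sets are preserved. Over $K$, the disks of the rings later than $C^*$, other than $C$, miss $x\in C^*$. After enough contraction they miss $C$, and we can move $C$ in the ordering to the place just after $C^*$. This does not separate any pair of partners that was already consecutive. After at most two such moves there is a free piece over $K$. Treat the sets $K$ in turn.
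\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
The case $m=0$ is [BH, Theorem 1], so let $1\le m\le3$. A free piece can be contracted into a small ball. Proposition~\ref{deform} with $k=0$ and induction on the number of pieces therefore show that
\begin{equation}\label{trivial}
\text{every link in $\PP_{m,n}$ is H-trivial when $1\le m\le3$.}\tag{$*$}
\end{equation}
So $\PP_{m,n}$ is the space $X$ of Section~\ref{free}, and Proposition~\ref{deform} says that $U\incl X$ is an equivalence. Proposition~\ref{induct} now shows inductively that $X\incl Y$ is an equivalence. The induction starts with a single Hopf link in $S^3$, which is covered by (2) and Lemma~\ref{sphere}. The same lemma takes us back to $\R^3$.
\end{proof}

\section{Rigid Systems of Lines.}\label{rigid}

Fix a tetrahedron $T\subset\R^3\subset\RP^3$ with interior $\To$. Lines will be projective lines, and we fix a Riemannian distance $d$ on the compact $4$-manifold that they form. Two lines {\it touch\/} if they are distinct and meet in $\To$. For oriented lines $\ell,e$, let $\pr{\ell,e}$ be the wedge product of their unit Pl\"ucker vectors, a real number that vanishes exactly when they meet. Nearby lines are always oriented compatibly.

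Given a small $\eta>0$, a pair $(\ell,e)$ is {\it guarded\/} if lines at distance at most $\eta$ from $\ell$ and $e$ respectively never have a common point outside $\To$. This is an open condition. If two lines touch, then all pairs in a fixed neighborhood of this pair are guarded for all small $\eta$. An {\it $\eta$-displacement\/} of a set of lines is an assignment $\ell\mapsto\ell'$, possibly many-valued, such that
$$d(\ell,\ell')\le\eta,\qquad\text{and}\qquad \pr{\ell,e}\pr{\ell',e'}\ge0\ \text{ for all guarded pairs }(\ell,e).$$

Let $\A$ be an open set of lines and let $h\in\A$ meet $\To$. A line is {\it reachable through\/} $\A$ if it is the last term of a chain $h=h_0,h_1,\dots,h_r$ in which consecutive lines touch and $h_0,\dots,h_{r-1}\in\A$. A {\it scaffold\/} consists of an open set of lines $\GG\ni h$ and a compact set $\KK\supset\GG$ all of whose lines are reachable through $\GG$.

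\begin{prop}\label{rigidity}
Fix a scaffold and let $\eta$ be sufficiently small. For every $\e>0$ there is a $\delta>0$ with the following property. If $\Lambda\subset\KK$ has a member within $\delta$ of each line of $\GG$, then every $\eta$-displacement of $\Lambda$ is uniformly within $\e$ of a projective transformation $g$. Here $g$ lies in a neighborhood of the identity that shrinks to the identity as $\eta\to0$.
\end{prop}

The proof uses Shiffman's local form of the fundamental theorem of projective geometry [S, Theorem 3]. Let $V\subset\RP^3$ be connected and open, and suppose it is covered by an open set of lines. If a continuous injection $V\to\RP^3$ takes the intersection of each of these lines with $V$ into a line, then it is the restriction of a projective transformation.

\begin{proof}
Take a sequence of $\eta$-displacements with $\delta\to0$. A subsequence of their graphs has a Hausdorff limit $f$. This is a closed, possibly many-valued, $\eta$-displacement whose domain lies between $\GG$ and $\KK$. It suffices to show that every such $f$ agrees with a projective transformation near the identity.

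We say that something holds {\it near\/} a line if it holds on a neighborhood independent of $\eta$ and $f$, for all small $\eta$.

Suppose $\ell$ touches a line in some open set. Choose two points of $\ell$ close to the point of contact. Through each, choose two lines of the open set that span different planes with $\ell$. We call these four lines $e_1,\dots,e_4$ a {\it gauge\/} for $\ell$. The differentials at $\ell$ of the functions $\pr{\,\cdot\,,e_j}$ are independent, since together they record the normal displacement of $\ell$ at two points. By the inverse function theorem, any four lines close to the $e_j$ have at most one common transversal in a fixed neighborhood of $\ell$. Also, each line close to $\ell$ has a gauge close to the given one. All the choices below can therefore be made uniformly near $\ell$.

\step{Step 1: Near each line of $\GG$, only countably many lines have more than one image.} Otherwise choose two distinct images for each of uncountably many lines. An uncountable subset of a second countable space contains one of its accumulation points. So among the chosen triples there is a convergent sequence $(\ell_i,\ell_i',\ell_i'')\to(\ell,\ell',\ell'')$ with $\ell_i\ne\ell$ and $\ell'\ne\ell''$.

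Let $e\in\GG$ be a line of a gauge for $\ell$. Arbitrarily close to $e$ are lines that meet $\ell$ but not $\ell_i$. Perturbing these, we find lines $u_i\to e$ for which $\pr{\ell,u_i}$ and $\pr{\ell_i,u_i}$ have strictly opposite signs. Choose images $u_i'$, converging after passage to a subsequence to a line $e'$. Then $\pr{\ell',u_i'}\pr{\ell_i',u_i'}\le0$, so $\pr{\ell',e'}^2\le0$ and $\ell'$ meets $e'$. The same holds for $\ell''$. Doing this for all four lines of the gauge gives $\ell'=\ell''$, a contradiction.

\step{Step 2: Near each line of $\GG$, $f$ is a continuous map.} Since its graph is compact, $f$ is continuous wherever it is single-valued. Suppose it is single-valued at $e\in\GG$, and that $(\ell,e)$ is a guarded pair of lines that meet. Approaching $e$ from both sides of the hypersurface $\pr{\ell,\,\cdot\,}=0$ shows that
\begin{equation}\label{meet}
\text{every image of $\ell$ meets $f(e)$.}\tag{$**$}
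\end{equation}
A gauge for $\ell$ can be perturbed to avoid the countable exceptional sets of Step 1. Then \eqref{meet} shows that $\ell$ has only one image.

\step{Step 3: Near $h$, $f$ is projective.} Choose directions $d_1,d_2$ close to that of $h$ so that the three are independent. Choose a small ball $W\subset\To$ centered on $h$ and a small disk $\Theta$ of directions centered at that of $h$. The three lines through $x\in W$ with directions $d_1$, $d_2$ and any $d_3\in\Theta$ have images that meet in pairs, by \eqref{meet}. For small $\eta$ these images are not coplanar, so they are concurrent. Their common point $F(x)$ is determined by the first two images. Thus $F$ is continuous on $W$, and $F(x)\in f(\ell)$ for each line $\ell$ through $x$ with direction in $\Theta$. As $\eta\to0$, $F$ tends uniformly to the identity.

We check that $F$ is injective on the concentric open ball $\frac12W$. Suppose $F(x)=F(y)$ with $x\ne y$, so that $|x-y|$ is small. Take a plane through $x$ and $y$ containing the direction of $h$. Consider the arc of lines through $x$ in this plane with directions in $\frac12\Theta$. If $\ell$ is in this arc and misses $y$, choose $z\in\ell$ at distance from $x$ one quarter of the radius of $W$. The line $e$ through $y$ and $z$ has direction in $\Theta$. Both $f(\ell)$ and $f(e)$ contain the distinct points $F(x)$ and $F(z)$, so $f(\ell)=f(e)$. The same $e$ works for nearby lines of the arc, since they cross $e$ close to $z$. Hence $f$ is locally constant on the arc, apart from at most one line, and by continuity it is constant. This is impossible for small $\eta$.

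By Shiffman's theorem $F$ agrees on $\frac12W$ with a projective transformation $g$, which tends to the identity as $\eta\to0$. So $f=g$ near $h$.

\step{Step 4: Propagation.} Suppose $f=g$ near a line of $\GG$ that touches $\ell_0$. Each $\ell$ near $\ell_0$ has a gauge $e_1,\dots,e_4$ in that neighborhood. By \eqref{meet} every image of $\ell$ meets the four lines $g(e_j)$. So does $g(\ell)$, and hence $f=g$ near $\ell_0$. By induction along chains this holds near every line of $\KK$. Since $\KK$ is compact, one bound on $\eta$ works for all of it.
\end{proof}

\begin{lem}\label{scaffold}
Let $\A$ and $h$ be as above.
\begin{enumerate}
\item[(a)] Let $O\subset\To$ be a connected open set that meets $h$ and is covered by lines of $\A$. Then every line meeting $O$ is reachable through $\A$.
\item[(b)] Given finitely many lines reachable through $\A$, there is a scaffold with $\overline\GG\subset\A$ such that $\KK$ contains a neighborhood of each of them.
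\end{enumerate}
\end{lem}

\begin{proof}
Two close lines meeting $\To$ both touch a third line close to them, obtained by joining a point of one to a well separated point of the other. So in a connected open set of lines meeting $\To$, any two are joined by a chain. In (a), it follows that the set of points lying on a reachable line of $\A$ is open and closed in $O$. It is therefore all of $O$, which gives the claim.

For (b), choose chains to the given lines, and let $e$ be any term other than the last. Take affine coordinates on $\R^2\times\R$ in which $e$ is the last axis and the origin is in $\To$. Let $N_e$ consist of the lines $z\mapsto(b+zc,z)$ with $|b|,|c|<r$, where $r$ is small. These lines fill the region $\{(x,z):|x|<r+r|z|\}$. Each line of $\overline N_e$ enters this region within $\To$, because for $z\ne0$
$$|b+zc|^2+|b-zc|^2\le 2r^2(1+z^2)<2(r+r|z|)^2 .$$
So each line of $\overline N_e$ touches a line of $N_e$. Let $\GG$ be the union of the $N_e$. The lines touching a member of $\GG$ form an open set of lines reachable through $\GG$. It contains $\overline\GG$ and the given lines, and we choose $\KK$ inside it.
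\end{proof}

\section{Locked Rings.}\label{locks}

Theorem~\ref{four} will follow from two examples with $m=4$. We first describe what they have in common.

\p{From lines to rings.} Let $T$ have vertices $v_1,\dots,v_4$ and lie in the interior of a round ball $B^3$, the equator of a ball $B^4\subset\R^3\times\R$. Let $\Lambda$ be a finite set of lines meeting $\To$. It is to contain two {\it legs\/} $a_i,b_i$ through each $v_i$, and apart from these four intersections its lines are to be disjoint in $B^3$. To a line $\ell$ other than the $b_i$ assign the plane $\ell\times\R$. To $b_i$ assign the tilted plane $\{(x+w\nu_i,w):x\in b_i,\ w\in\R\}$, where $\nu_i$ is a very short vector transverse to the plane of $a_i$ and $b_i$. These planes cut out a link $L(\Lambda)$ in $\PP=\PP_{4,|\Lambda|-8}$, with crossings $(v_i,0)$. We label its rings by $\Lambda$.

In each example we fix a scaffold and a finite list of {\it special\/} lines, including the legs. One or two of the special lines are called {\it loose}, and the rest lie in the interior of $\KK$. Each loose line is touched by two special lines, not legs, which span different planes with it. Next we fix a small $\eta$. Finally we form $\Lambda$ by moving some special lines through a small distance of order $\lambda$ and adding a $\delta$-dense finite subset of $\GG$. Unwanted intersections are removed by a much smaller perturbation that keeps the legs through their vertices.

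For small $\eta,\lambda,\delta$, every single-valued $\eta$-displacement of $\Lambda$ has these two properties.
\begin{enumerate}
\item[(i)] Each $\ell'$ meets $\To$. Each plane containing $\ell'$ meets some $e'$ in $\To$, where $e\ne\ell$ is not a leg.
\item[(ii)] Each point $c\in\RP^3-\To$ lies on a line meeting $\ell'\cap\To$ and $e'\cap\To$ for two distinct lines $\ell,e\in\Lambda$ that are not legs.
\end{enumerate}
For (i), a line that is loose or in $\KK$ is touched by two lines that span different planes with it and are approximated by members of $\Lambda$. Any plane containing the line is transverse to one of these two. For (ii), take three noncoplanar lines of $\GG$ through a point of $\To$. Two of them span a plane missing $c$, so they cross transversely as seen from $c$. Both conclusions are stable under perturbation, and uniformly so by compactness.

\p{From rings to lines.} Let $L\in\PP$ have crossings $p_1,\dots,p_4$. A {\it marking\/} of $L$ consists of an injective projective map $\phi\colon\RP^3\to\RP^4$ and a single-valued $\eta$-displacement of $\Lambda$ such that $\phi(v_i)=p_i$, the image $\phi(T)$ is the convex hull of the $p_i$, and each $\phi(\ell')$ lies in the projective plane of the ring labelled $\ell$. The marking is {\it tight\/} if $d(\ell,\ell')<\eta$ for all $\ell$. The link $L(\Lambda)$ has a tight marking with $\ell'=\ell$.

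\begin{lem}\label{mark}
Markings have the following properties.
\begin{enumerate}
\item[(a)] The plane of the ring $\ell$ meets the hyperplane $\phi(\RP^3)$ exactly in $\phi(\ell')$, and $\pr{\ell,e}\pr{\ell',e'}>0$ for all guarded pairs.
\item[(b)] A tight marking of $L$ extends continuously to tight markings of all nearby links.
\item[(c)] If a sequence of marked links converges in $\PP$, then a subsequence of the markings converges to a marking of the limit.
\item[(d)] In a marked link, each plate through $p_i$ meets the triangle spanned by the other three crossings, and no piece is detached.
\end{enumerate}
\end{lem}

\begin{proof}
If a plane lay in the hyperplane, (i) would make the plates of two unlinked rings meet. A guarded pair is not a pair $a_i,b_i$. If its lines met, before or after displacement, they would meet in $\To$, and again two unlinked plates would meet. This proves (a).

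For (b), represent $v_i$ by $(v_i,1)\in\R^4$. Then $\phi$ is induced by a linear map $(v_i,1)\mapsto\mu_i(p_i,1)$ with all $\mu_i>0$. Keep the weights $\mu_i$ fixed as the link varies. By (a) the lines $\ell'$ vary continuously and the inequalities persist.

For (c), normalize so that $\max\mu_i=1$, and pass to a subsequence along which the weights and the lines converge. The limiting linear map defines a map $\phi$ on $\To$ that takes each $\ell'\cap\To$ into the plate of the ring $\ell$. If the linear map had a kernel, this would give a point $c\notin\To$ such that $\phi$ is constant on lines through $c$. By (ii), two unlinked plates of the limiting link would meet. So $\phi$ is injective. The other conditions pass to the limit.

For (d), every plate meets the interior of the tetrahedron $\phi(T)$ by (i). So a plate through a vertex also meets the opposite face. Thus each piece has a plate meeting the convex hull of the other pieces, and no hyperplane separates it from them.
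\end{proof}

\p{Tightening.} Consider a sequence of marked links for which $\lambda,\delta\to0$. By Proposition~\ref{rigidity} there are projective transformations $g$ near the identity such that $d(\ell,g^{-1}\ell')\to0$ uniformly over the lines that are not loose. Suppose this also holds for the loose lines. Since $v_i=a_i'\cap b_i'$, we then have $g^{-1}v_i\to v_i$. After correcting by affine maps that tend to the identity, we may assume that $g$ fixes each $v_i$. Being near the identity, $g$ then preserves $T$ and the signs of all pairings. So $\phi g$, with the lines $g^{-1}\ell'$, is eventually a tight marking.

To show that the marked links in some class have tight markings for all small $\lambda,\delta$, it is therefore enough to check that for each loose $\ell$, every limit of the lines $g^{-1}\ell'$ is the original special line. Such limits are close to that line since $\eta$ is small.

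\begin{prop}\label{lock}
For some $n$ the space $\RR_{4,n}$ is not connected.
\end{prop}

\begin{proof}
The idea is to put one leg in a twisted slot, from which it can escape only by bending.

Let $B^3$ be the unit ball. Choose $T$ with $0\in\To$, with $v_4$ on the $x$-axis, and with its other vertices off the plane $z=0$. Let $O=\To\cap\{y<0\}$. The one loose line is $a_4$, the $x$-axis. Choose the other seven legs transverse to the plane $z=0$ and passing close to a point of $O$ on the $y$-axis. For small $\kappa>0$ the half-disk
$$D=\{z=\kappa x^2y,\ y\ge0\}\cap B^3$$
misses the six legs through $v_1,v_2,v_3$. Also $b_4$ meets the surface $z=\kappa x^2y$ in $B^3$ only at $v_4$, and does so transversely.

The remaining special lines are four rulings $r_j=\{x=c_j,\ z=\kappa c_j^2y\}$, where the $c_j$ are distinct small positive numbers. They touch $a_4$. A line $y=y_0+y_1x$, $z=z_0+z_1x$ meets all four only if the cubic $z_0+z_1x-\kappa x^2(y_0+y_1x)$ has four roots, that is, only if the line is $a_4$.

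Let $\A$ be the set of lines missing $D$, and let $h$ be a line parallel to the $z$-axis through $O$. All such parallels lie in $\A$, and all special lines except $a_4$ meet $O$. So Lemma~\ref{scaffold} provides the scaffold. In forming $\Lambda$, replace each $r_j$ by its two translates by $(0,0,\pm\lambda)$. These miss $D$ and have pairings of opposite sign with $a_4$.

In the tightening argument, any limit of $g^{-1}a_4'$ must then meet every $r_j$, so it is $a_4$. Hence for small $\lambda,\delta$ every marked link has a tight marking. By Lemma~\ref{mark} the marked links form an open and closed subset of $\PP$. It contains $L(\Lambda)$ and no link with a detached piece.

It remains to see that $L(\Lambda)$ is H-trivial. Choose $\nu_4$ along the ruling of $D$ at $v_4$. The ring $a_4$ bounds the smooth disk $\widehat D=(D\times\R)\cap S^3$, a slightly perturbed hemisphere. This disk misses all the other rings except $b_4$. The plate of $b_4$ meets $D\times\R$ transversely in the segment of points $(v_4+w\nu_4,w)$ with $w\ge0$, so the ring $b_4$ crosses $\widehat D$ exactly once. Thus the ring $a_4$ is smoothly isotopic, in the complement of the others, to a small meridian of the ring $b_4$. The link without $a_4$ has three linked pairs, so it is H-trivial by \eqref{trivial}, with $b_4$ one of its unknots. Hence $L(\Lambda)$ is H-trivial. Stereographic projection gives a point of $\RR_{4,n}$ outside the principal component.
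\end{proof}

\begin{prop}\label{gate}
For some $n$ there is a surjection $R_{4,n}\to\Z$ that vanishes on the image of $\pi_1\TT_{4,n}$, where components are labelled.
\end{prop}

\begin{proof}
This time the leg $a_4$ is held by a gate that can be opened in two ways.

\step{Step 1: The lines.} Let $\Pi$ be the plane $x=y$. The loose lines are $a_4=\Pi\cap\{z=0\}$ and the {\it gate\/} $k=\{x=z=0\}$. The gate is the member $s=0$ of the family of rulings $\{x=s,\ z=sy\}$ of the quadric $z=xy$. We take the following further special lines:
\begin{itemize}
\item three {\it guides\/} $\{y=t,\ z=tx\}$ for $t=2,3,4$;
\item four {\it stops\/} $\{x=c,\ z=\pm(y-c)\}$ for $c=\pm2$;
\item the line $u_1=\{x=3,\ z=-1\}$.
\end{itemize}

Choose $T$ inside $\{z<1\}$, with $v_4=(-R,-R,0)$ and with $v_1,v_2,v_3$ in the plane $x=5$ but off $\Pi$. Choose the triangle $v_1v_2v_3$ so that its interior contains the rectangle $|y-5|\le8$, $-8\le z\le0$. For large $R$ the box $[-4,4]^2\times[-8,0]$ then lies in $\To$. So the guides touch $k$ and the stops touch $a_4$. Choose a large ball $B^3\subset\{z<1\}$ with $T$ in its interior, and put
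$$D=\Pi\cap\{z\ge0\}\cap B^3,\qquad \Gamma=\{z=xy,\ |x|\le1\}\cap B^3 .$$
Let $\A$ be the set of lines missing $D\cup\Gamma$.

For $i\le3$ the line through $v_i$ and $(5,5,-1)$ is in $\A$. Take $a_i,b_i\in\A$ close to it and passing through points of $\To$ near $(5,5,-1)$. Let $b_4$ join $v_4$ to $(0,1,-2)$. It meets $\Pi$ only at $v_4$. For large $R$ it misses $\Gamma$, since over $|x|\le1$ it is close to the line $y=x+1$, $z=-2$.

The two convex sets $\To\cap\{\pm x>1,\ z<0\}$ are covered by lines of $\A$ parallel to the $y$-axis. Both meet the line $h=\{y=0,\ z=-1\}\in\A$. Every special line that is not loose meets one of them. So Lemma~\ref{scaffold} provides a scaffold. Add two more special lines $u_2,u_3\in\GG$ with $\pr{k,u_2}$, $\pr{u_2,u_3}$ and $\pr{u_1,u_3}$ nonzero.

To form $\Lambda$, lower each stop by $\lambda$, and use each guide together with a copy raised by $2\lambda$. Raise the gate by $\lambda$, so that it becomes the member $k(0)$ of the family
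$$k(s)=\{x=s,\ z=sy+\lambda\},\qquad -1\le s\le1 .$$
We do not perturb $a_4$, $k(0)$ or $u_1$. For small $\lambda$, each $k(s)$ is disjoint in $B^3$ from all the other lines of $\Lambda$. The only lines of $\Lambda$ that meet $D$ are $a_4$, $b_4$ and the gate. Since $k(s)$ meets $\Pi$ at height $s^2+\lambda$, the lines $k(\pm1)$ miss $D$. Finally, $\pr{k(s),u_1}$ is a nowhere zero multiple of $s(3-s)$.

\step{Step 2: A wall.} Let $\Omega\subset\PP$ be the set of links with a tight marking. Let $Z$ be the set of links with a marking in which $k'$ meets $u_1'$. By Lemma~\ref{mark}, $\Omega$ is open and $Z$ is closed. We claim that $Z\subset\Omega$ for small $\lambda,\delta$.

In the tightening argument, a limit of $g^{-1}k'$ meets all three guides, because the gate passes between the two copies of each. So it is a ruling $\{x=s,\ z=sy\}$ with $s$ small. It also meets $u_1$, so $s=0$. On a limit of $g^{-1}a_4'$, write $y-x=\xi(x)$ and $z=\zeta(x)$ with $\xi,\zeta$ affine. The sign conditions for the stops give $\zeta(\pm2)\ge|\xi(\pm2)|$. The sign condition for the gate gives $\zeta(0)\le0$. Together these force $\xi=\zeta=0$, which proves the claim.

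On $\Omega$ define
$$\sigma=\frac{\pr{k',u_1'}\pr{u_2',u_3'}}{\pr{k',u_2'}\pr{u_1',u_3'}} .$$
This is a projective invariant of four unoriented lines, so by Lemma~\ref{mark}(a) it does not depend on the marking. It is continuous, and its zero set is $Z$. Consider the locally constant function on $\Omega-Z$ equal to $1$ where $\sigma>0$ and to $0$ where $\sigma<0$. Its Mayer--Vietoris coboundary for the open cover $\{\Omega,\PP-Z\}$ is a class $\omega\in H^1(\PP;\Z)$, which counts signed crossings of $Z$. Links with a detached piece are not in $Z$. By the last statement of Proposition~\ref{induct}, $\omega$ vanishes on $\pi_1\TT_{4,n}$.

\step{Step 3: A loop crossing the wall once.} Choose $\nu_4$ in the positive $z$-direction. The ring $a_4$ of $L(\Lambda)$ bounds the round disk $(D\times\R)\cap S^3$, which the ring $b_4$ crosses once. When the gate is at $k(\pm1)$ no other ring meets this disk. The ring $a_4$ can then be shrunk through rings in the disk to a tiny meridian of $b_4$. Form a loop $\gamma$ in four stages: move the gate from $k(-1)$ to $k(1)$, shrink $a_4$, move the gate back to $k(-1)$, and expand $a_4$ again.

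For a link in $Z$, the planes of $k$ and $u_1$ have a common point in the hyperplane of the crossings. When the gate is at $k(s)$ with $s\ne0$, the only common point of these planes is the point at infinity on the $w$-axis. If that point were in the hyperplane of a marking, the displaced lines other than the legs would all be concurrent. Some pair of them is guarded, so this contradicts Lemma~\ref{mark}(a). When $s=0$ and the ring $a_4$ is tiny, its plate misses the triangle $p_1p_2p_3$, so the link has no marking. Thus $\gamma$ meets $Z$ just once, at $L(\Lambda)$. There $\sigma$ changes sign with $s$, so $\omega(\gamma)=\pm1$.

Project stereographically from a point missed by all the links of $\gamma$. At a stage when $a_4$ is a tiny meridian, the other rings form a link in $\RR_{3,n+1}$ by \eqref{trivial}, and this space is connected by Theorem~\ref{three}. A sufficiently small meridian can be carried along any path in it. So $\gamma$ lies in the principal component of $\RR_{4,n}$, and $\omega$ is the required surjection.
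\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
Let $n_1,n_2$ be the values of $n$ in the last two propositions, and let $N=4+\max(n_1,n_2)$. Suppose $m\ge4$ and $m+n\ge N$. Keeping four Hopf pieces and one ring from each of $n_j$ other pieces defines a map $\RR_{m,n}\to\RR_{4,n_j}$, which takes tame links to tame links. Paths and loops can be lifted through this map by adding tiny meridians and distant pieces.

A lift of the link in Proposition~\ref{lock} lies outside the principal component. The class $\omega$ pulls back to a surjection from the labelled ring group onto $\Z$ that vanishes on $\pi_1\TT_{m,n}$. By Theorem~\ref{tame}, any element of the ring group can be multiplied by an element of $\pi_1\TT_{m,n}$ so as to become trivial in $\pi_1\LL_{m,n}$. Hence the kernel still maps onto $\Z$.

Finally we forget the labels. Relabelling preserves the principal component, so the unlabelled space is also disconnected. The labelled round space is pulled back from a covering of the unlabelled smooth space, so the kernel on fundamental groups is unchanged.
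\end{proof}

\section{References}

\begin{list}{}{\setlength{\leftmargin}{42pt}\setlength{\labelwidth}{36pt}\setlength{\itemsep}{2pt}}

\item[{[BB1]}] R.~Boyd and C.~Bregman, Embedding spaces of split links, arXiv:2207.00619.

\item[{[BB2]}] R.~Boyd and C.~Bregman, The embedding space of a Hopf link, arXiv:2504.21806.

\item[{[BBS]}] R.~Boyd, C.~Bregman and J.~Steinebrunner, The prime decomposition fibre sequence for moduli spaces of reducible 3-manifolds, arXiv:2604.02099.

\item[{[BH]}] T.~E.~Brendle and A.~Hatcher, Configuration spaces of rings and wickets, {\em Comment.\ Math.\ Helv.}\ 88 (2013), 131--162.

\item[{[C]}] W.-L.~Chow, On the geometry of algebraic homogeneous spaces, {\em Ann.\ of Math.}\ 50 (1949), 32--67.

\item[{[DK]}] C.~Damiani and S.~Kamada, On the group of ring motions of an H-trivial link, arXiv:1804.02133.

\item[{[FS]}] M.~Freedman and R.~Skora, Strange actions of groups on spheres, {\em J.\ Diff.\ Geom.}\ 25 (1987), 75--98.

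\item[{[H]}] A.~Hatcher, A proof of the Smale conjecture, {\em Ann.\ of Math.}\ 117 (1983), 553--607.

\item[{[L]}] J.~Lurie, {\em Higher Algebra}, 2017.

\item[{[M]}] N.~E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, {\em Lecture Notes in Math.}\ 1346 (1988), 527--543.

\item[{[S]}] B.~Shiffman, Synthetic projective geometry and Poincar\'e's theorem on automorphisms of the ball, {\em Enseign.\ Math.}\ 41 (1995), 201--215.

\item[{[W]}] G.~S.~Walsh, Great circle links in the three-sphere, Ph.D.\ Thesis, University of California, Davis, 2003.

\end{list}

\end{document}
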